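\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx,hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BN}{\mathbb N}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\Fp}{\mathfrak p}
\newcommand{\Fr}{\mathfrak r}
\newcommand{\Fu}{\mathfrak u}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
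\newcommand{\sD}{\mathsf D}
\newcommand{\sw}{\mathsf w}
\newcommand{\mm}{\mathbf m}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prpt}[thm]{Property}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unramified relative characters]{Unramified relative characters of strongly tempered quadruples: a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give one argument for all cases of the theorem of Mao, Wan and Zhang that the unramified local relative character of a strongly tempered quadruple is $L(1/2,\Pi,\hat\rho)/L(1,\Pi,Ad)$. We regard the relative character as a rational function of $q^{-1/2}$, locate its poles and zeros by a dimension count, and compare degrees. No Rankin--Selberg integral, theta lift or Whittaker--Shintani function is needed. The individual models enter only through a count of weights.
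\end{abstract}

\maketitle

\section{Introduction}

\subsection{Local relative characters}
The relative Langlands duality of Ben-Zvi, Sakellaridis and Venkatesh \cite{BSV} is a duality between quadruples $\Delta=(G,H,\rho_H,\iota)$. Here $H\subset G$ are split reductive groups, $\rho_H$ is a symplectic representation of $H$, and $\iota:\SL_2\to G$ centralizes $H$. One calls $\Delta$ \emph{strongly tempered} if its dual is, up to center, of the form $(\hat G,\hat G,\hat\rho,1)$, and \emph{reductive} if $\iota$ is trivial. Mao, Wan and Zhang \cite{MWZ} listed such quadruples together with the representations $\hat\rho$. We write ``21.5'' for Model 5 in Table 21 of \cite{MWZ}, and so on. The models are recalled in Section \ref{sec models}.

Let $F$ be a non-archimedean local field with integers $\CO$, uniformizer $\varpi$ and residue field $\BF_q$. We divide the algebraic groups $G$ and $H$ by $Z_\Delta=Z_G\cap\ker\rho_H$, so that $\hat\rho$ is a representation of $\hat G$. Let $\Pi$ be an unramified tempered representation of $G(F)$. Let $\phi$ and $\varphi$ be the spherical matrix coefficients of $\Pi$ and of the Weil representation attached to $\rho_H$, both equal to $1$ at the identity. The local relative character is
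\begin{equation}\label{relchar}
I(\Pi)=\int_{H(F)}\CP_\iota(\phi)(h)\varphi(h)\,dh,
\end{equation}
where $\CP_\iota$ is the Bessel or Fourier--Jacobi integral attached to $\iota$, regularized as a stable integral. All groups of $\CO$-points have volume $1$. Section \ref{sec notation} gives the precise conventions.

\subsection{Statement of the main result}
For a split reductive group $R$ put $\zeta_R=q^{\dim R}/|R(\BF_q)|$.

\begin{thm}\label{main}
Let $\Delta$ be any quadruple in Tables 21--24 of \cite{MWZ}. At an unramified place the integral \eqref{relchar} over $H(F)$ converges absolutely, and
$$I(\Pi)=\frac{\zeta_G}{\zeta_H}\cdot\frac{L(1/2,\Pi,\hat\rho)}{L(1,\Pi,Ad)}.$$
\end{thm}

This is Theorem 1.7 of \cite{MWZ}, its first main theorem, with the measure made explicit. It also covers the reductive model 22.4 on $\GL_6\times\GL_2$, which is excluded there. We do not discuss the other theorems of \cite{MWZ}, which concern global periods, Whittaker induction and gluing.

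\subsection{Earlier computations}
The proof in \cite{MWZ} reduces each model, often through the theta correspondence, to an earlier computation. The Gross--Prasad models go back to Ichino--Ikeda \cite{II}, who use the Whittaker--Shintani functions of \cite{KMS}; see \cite{Liu} for the Bessel case. Several other spherical models are treated one at a time by Wan--Zhang \cite{WZ}, following the method of Sakellaridis \cite{S}. The rest come from Rankin--Selberg integrals of Jacquet--Piatetski-Shapiro--Shalika, Jacquet--Shalika, Bump--Friedberg, Bump--Ginzburg, Ginzburg, Ginzburg--Hundley and Pollack--Shah. Loh \cite{Loh} has since unfolded and computed further integrals from the list.

None of these computations is used below. We never need the open Borel orbit, its colors, a functional equation or a branching law. For each model we check two equalities of dimensions and find the cocharacters on which a certain virtual representation has at most one positive weight.

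Several ingredients have a history. The series \eqref{series} has the form of the monopole formula of \cite{CHZ}, and the polynomials in it are the generalized Hall--Littlewood polynomials of \cite{CHMZ}. We were guided by the observation of Gaiotto--Witten \cite{GW} that monopole operators of dimension $1/2$ are free fields, though no statement from physics is used. Replacing a unipotent group by compact subgroups is the method of Rodier and M\oe glin--Waldspurger \cite{MW}. Cai--Fan \cite{CF} continue local periods by means of Casselman's asymptotics, and our regularized integrals are in the spirit of \cite{JLR}. Lemma \ref{orbit} is an instance of Kirillov's orbit method. The vanishing of sums over cones that contain a line is familiar from \cite{Br}. For recent work on the distinction of non-tempered unramified representations, which is the subject of Proposition \ref{zeros}, see Boisseau \cite{Bo}.

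\subsection{Organization of the paper}
Section \ref{sec strategy} fixes notation and isolates the property of the models that we need. Section \ref{sec unip} evaluates the unipotent integral. Section \ref{sec poles} finds the poles and zeros, and Section \ref{sec degree} concludes by comparing degrees. Section \ref{sec models} checks the property for the tables.

\section{Our strategy}\label{sec strategy}

\subsection{Notation and convention}\label{sec notation}
Put $t=q^{-1/2}$ and $K=G(\CO)$. For a split reductive group $R$, let $T_R$, $\Phi_R$, $W_R$ be its maximal torus, roots and Weyl group, and put $\sw_R=\sum_{w\in W_R}t^{2\ell(w)}$. Thus $\zeta_R^{-1}=(1-t^2)^{\rk R}\sw_R$. Let $W=W_G$, $\Lambda=X_*(T_G)$ and $X=X_*(T_H)$. The lattice $X$ is saturated in $\Lambda$, and $X^+$ denotes its $H$-dominant part. For $z\in\mathrm{Hom}(\Lambda,\BC^\times)$, let $\pi_z$ be the normalized principal series of $\varpi^\lambda\mapsto z^\lambda$, and let $\phi_z$ be its spherical function. Superscripts, as in $H^\lambda$, denote fixed points of a cocharacter. For a compact group $J$, we write $e_J$ for the average over $J$.

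In every model $\iota$ is principal in a Levi subgroup $L$, and we take $T_H\subset Z_L$. Let $\gamma=\sum_{\alpha\in\Phi_L^+}\alpha^\vee$, and let $\Fg=\bigoplus\Fg_i$ be the grading by $\gamma$. Let $M$, $U$, $\bar P$ be the subgroups with Lie algebras $\Fg_0$, $\Fu=\Fg_{\ge1}$, $\Fg_{\le0}$. Let $f\in\Fg^*$ be $1$ on the simple root vectors of $L$ and $0$ on all other weight spaces. The group $H\subset M$ fixes $f$, and $S=\rho_H\oplus\Fg_1$ is a symplectic representation of $H$.

At an unramified place these data are split over $\CO$, the lattice $S(\CO)$ is self-dual, and the additive character $\psi$ has conductor $\CO$. We write $\psi_f$ for $\psi\circ f$ on any subgroup where it defines a character. Let $\omega$ be the Heisenberg--Weil representation of $H(F)U(F)$ attached to $S$, in which the root groups of degree $\geq2$ act by $\psi_f^{-1}$. In our models $S$ is a sum of spaces $T(Y)=Y\oplus Y^\vee$ and $V\otimes V'$, with $V$ split quadratic of even dimension and $V'$ symplectic. We use the usual splitting: in the Schr\"odinger model of a $T_H$-stable polarization, $a\in T_H(F)$ sends $\Phi(x)$ to $|\det a|^{1/2}\Phi(xa)$.

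For a smooth representation $\pi$ of $G(F)$ and vectors $\xi\in\pi\otimes\omega$, $\tilde\xi\in\tilde\pi\otimes\tilde\omega$, put
$$B(\xi,\tilde\xi)=\lim_{n\to\infty}\int_{\varpi^{-n\gamma}U(\CO)\varpi^{n\gamma}}\pair{u\xi,\tilde\xi}\,du.$$
The sequence is eventually constant by Proposition \ref{stable}. The integrand of \eqref{relchar} is $B(h\xi_0,\tilde\xi_0)$, where $\xi_0,\tilde\xi_0$ are the normalized spherical vectors. We write $I(z)$ for the integral.

\subsection{General results that we use}\label{sec facts}
\begin{enumerate}
\item[(C)] (Jacquet, Casselman \cite[\S\S3, 4, 6]{C}.) Let $\pi$ be admissible, let $Q=L'N$ be a parabolic subgroup, and let $j:\pi\to\pi_N$ and $\bar\jmath:\tilde\pi\to\tilde\pi_{\bar N}$ be the projections. There is an $L'(F)$-invariant pairing such that $\pair{bv,\tilde v}=\pair{b\,jv,\bar\jmath\tilde v}$ whenever $b\in Z_{L'}(F)$ contracts $N$ enough. If $J$ has an Iwahori factorization, then $b\mapsto e_Jbe_J$ is multiplicative on the weakly contracting $b$. The map $j:\pi^J\to\pi_N^{J\cap L'}$ is onto and intertwines $e_Jb$ with $b$, and its kernel is killed by $e_Jb$ when $b$ contracts enough. The normalized Jacquet module of $\pi_z$ is filtered by the principal series with parameters $wz$, $w\in W_{L'}\backslash W$.

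\item[(M)] (Satake, Macdonald \cite{M}.) Put $c_\alpha=(1-t^2z^{-\alpha^\vee})/(1-z^{-\alpha^\vee})$. For dominant $\lambda$,
$$\phi_z(\varpi^\lambda)=\sw_G^{-1}\,t^{\sum_{\alpha>0}\pair{\alpha,\lambda}}\sum_{w\in W}w\Big[z^\lambda\prod_{\alpha>0}c_\alpha\Big].$$
The spherical Plancherel measure is $|W|^{-1}\sw_G\prod_{\alpha\in\Phi_G}c_\alpha^{-1}\,dz$. If $N_0$ is the unipotent radical of a Borel subgroup containing $T_G$ and $N_0\varpi^\mu K$ meets $K\varpi^\lambda K$, then $\mu$ lies in the convex hull of $W\lambda$.

\item[(BZ)] (Bernstein--Zelevinsky \cite[\S6]{BZ}.) Let an algebraic group $R$ act on a variety over a $p$-adic field $F$, and take an $R(F)$-equivariant $l$-sheaf on the $F$-points. Suppose its compactly supported sections carry a nonzero linear form transforming by a character $\chi$. Then some stalk carries a nonzero form transforming under its stabilizer by $\chi$ times a ratio of modulus characters.

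\item[(K)] (Kempf \cite{K}.) Over an algebraically closed field, the cocharacters that send an unstable vector to $0$ fastest, relative to their length, all define the same parabolic subgroup. This subgroup contains the stabilizer of the line through the vector, and each of its maximal tori contains such a cocharacter.

\item[(GG)] (\cite[Lemma 2.1]{GG}.) In characteristic $0$, the action map from the product of $U$ and the Slodowy slice at $f$ to $f+\Fg_{\ge2}^\perp$ is an isomorphism. It is $H$-equivariant.
\end{enumerate}

\subsection{General strategy}
For a self-dual virtual representation $Y$ of $T_H$ and $\lambda\in X_\BR$, let $\kappa_Y(\lambda)$ be the number, and $d_Y(\lambda)$ the sum, of the positive weights of $\lambda$ on $Y$. Both are counted with virtual multiplicities. We omit the subscript when $Y$ is
$$E=\Fg_0+S-2\Fh .$$

\begin{prpt}\label{property}
\begin{enumerate}
\item $|\Phi_M|+\dim S=2\dim H$ and $\dim\hat\rho=|\Phi_G|-|\Phi_L|+2\rk H$.
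\item $d(\lambda)>0$ for all $\lambda\ne0$.
\item If $\nu\in X$ is primitive and $\kappa(\nu)\le1$, then $d(\nu)=1$ and $\nu$ is a weight of $\hat\rho$.
\item Either no weight of $\hat\rho$ is proportional to a coroot of $G$, or $\Delta$ is of orthogonal type.
\end{enumerate}
\end{prpt}

Here \emph{orthogonal type} means the following. We have $G=\SO_{2m+1}\times\Sp(V')$ and $H=H'\times\Sp(V')$, with $H'U\subset\SO_{2m+1}$. We have $S=\rho_H=V\otimes V'$, where $V$ is a split quadratic space of dimension $\dim V'+2$ and $H'\subset\SO(V)$. Finally, the weights of $\hat\rho$ proportional to coroots are the $\alpha^\vee/2$ for the short roots $\alpha$ of $\SO_{2m+1}$, each with multiplicity two.

We assume Property \ref{property} until Section \ref{sec models}. Put
$$Z=\frac{\zeta_H}{\zeta_G}L(1,\Pi,Ad)\,I(z)=\frac{\sw_G\,I(z)}{(1-t^2)^{\rk H}\,\sw_H\prod_{\alpha\in\Phi_G}(1-t^2z^{\alpha^\vee})}.$$
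We will show that $Z$ is a rational function of $t$ of degree at most $-\dim\hat\rho$, with value $1$ at $t=0$, and that $Z\det(1-t\hat\rho(z))$ has no poles in $t$. This product is then $1$, which is Theorem \ref{main}.

\section{The unipotent integral}\label{sec unip}

For a reductive quadruple, Proposition \ref{stable} is trivial and Proposition \ref{formula} is Macdonald's formula.

\subsection{Stabilization}
For real $r\ge1$ and $s\ge0$, let $G_{r,s}$ be the Moy--Prasad group \cite{MP} generated by the $s$-th congruence subgroup of $T_G(\CO)$ and the root elements $x_\alpha(y)$ with $\val(y)\ge s-r\pair{\alpha,\gamma}/2$. Strict inequalities define $G_{r,s+}$. Put
$$U_r=U\cap G_{r,0},\qquad U_{<r}=U\cap G_{r,0+},\qquad \Gamma_r=G_{r,r-1},\qquad K_r=G_{r,(r-1)+}.$$
In degree $i$ the bound defining $\Gamma_r$ is $r(1-i/2)-1$. It equals $-1$ for $i=2$, and it increases strictly to infinity with $r$ for $i\le1$.

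Say that $\xi\in\pi\otimes\omega$ has \emph{level $r$} if it is fixed by $U_r$, and also by $K_r$ acting on the factor $\pi$ alone. If $K_r\cap\bar P$ fixes $v$ and $K_r\cap U$ fixes $\Phi$, then $e_{K_r\cap U}(v\otimes\Phi)=e_{K_r}v\otimes\Phi$. Since $U_r$ normalizes $K_r$, the vector $e_{U_r}(v\otimes\Phi)$ then has level $r$. Hence $e_{U_r}\xi$ has level $r$ in three cases: when $r$ is large, when $\xi$ has some smaller level, and when $\xi=\xi_0$.

\begin{lem}\label{free}
Over $\overline\BF_q$, the map $U\to\Fg^*$, $u\mapsto uf$, is injective and finite.
\end{lem}

\begin{proof}
We may assume $f\neq0$. The torus $Z_L^\circ\gamma(\GL_1)$ preserves the line through $f$ and has centralizer $T_G$. So the parabolic subgroup given by (K) contains $T_G$. The shortest $x\in\Lambda_\BR$ with $\pair{\alpha,x}\ge2$ for all simple roots $\alpha$ of $L$ is $\gamma$. The parabolic subgroup is therefore $\bar P$, which meets $U$ trivially. Finiteness follows because orbits of unipotent groups in affine space are closed.
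\end{proof}

\begin{prop}\label{stable}
The integral $\int_{U_r}\pair{u\xi,\tilde\xi}\,du$ is constant for large $r$. If $\xi$ and $\tilde\xi$ have level $r$, then for all $\lambda\in X$,
$$B(\varpi^\lambda\xi,\tilde\xi)=\vol(U_r)\,t^{-2d_\Fu(\lambda)}\pair{\varpi^\lambda\xi,\tilde\xi}.$$
\end{prop}

\begin{proof}
Put $a=\varpi^\lambda$. Let $\xi,\tilde\xi$ have level $r$, and let $r'>r$ satisfy $U\cap\Gamma_{r'}\subset U_r$. We claim that
\begin{equation}\label{shell}
\pair{g\xi,\tilde\xi}=0\quad\text{for } g\in U_{r'}aU_{r'}\smallsetminus U_{<r'}aU_{<r'}.
\end{equation}
The part of $\Gamma_{r'}$ of degree $\le1$ lies in $K_r$. The part of degree $\ge2$ fixes $\xi$ and acts on $\omega$ by $\psi_f^{-1}$. So $\Gamma_{r'}$, acting on $\pi$, multiplies $\xi$ by $\psi_f$. Likewise it multiplies $\tilde\xi$ by $\psi_f^{-1}$. Taking leading coefficients identifies $\Gamma_{r'}/K_{r'}$ with a sum of spaces $\Fg_i(\BF_q)$, and $U_{r'}/U_{<r'}$ with a subgroup of $U(\BF_q)$, compatibly with the adjoint action.

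Suppose $\pair{au'\xi,u\tilde\xi}\ne0$ with $u,u'\in U_{r'}$. Compare the characters of these two vectors on $\Gamma_{r'}\cap a\Gamma_{r'}a^{-1}$, one root group at a time. We find that $\bar uf$ has only $\lambda$-weights $\le0$, that $\bar u'f$ has only $\lambda$-weights $\ge0$, and that their parts of weight $0$ agree. By Lemma \ref{free}, limits under $\lambda(\GL_1)$ lift uniquely from the orbit to $U$. So modulo $U_{<r'}$ we have $u=u_0u_-$ and $u'=u_0u_+$, with factors of zero, negative and positive weight. Both $a^{-1}u_-a$ and $au_+a^{-1}$ lie in $U_{<r'}$, which is normal in $U_{r'}$. Hence $u^{-1}au'\in U_{<r'}aU_{<r'}$, proving \eqref{shell}.

At each jump $r'$ of the filtration of $U$, apply \eqref{shell} to $e_{U_{<r'}}\xi$ and $e_{U_{<r'}}\tilde\xi$, which have a level just below $r'$. It follows that the integral of $\pair{ua\xi,\tilde\xi}$ over $\Omega_{r'}=U_{r'}\cdot aU_{r'}a^{-1}$ does not depend on $r'\ge r$. For $a=1$ this gives the first assertion. At $r'=r$ the integral is $\vol(\Omega_r)\pair{a\xi,\tilde\xi}$, and $\vol(\Omega_r)=\vol(U_r)t^{-2d_\Fu(\lambda)}$.

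It remains to identify this constant with $B(a\xi,\tilde\xi)$. Choose $k$ with $U_{r'-k}\subset aU_{r'}a^{-1}\subset U_{r'+k}$ for all large $r'$. For such $r'$ we also have $U\cap\Gamma_{r''}\subset U_{r'-k}$ whenever $|r''-r'|\le k$. Apply \eqref{shell}, with $1$ in place of $a$, to the averages of $a\xi$ and $\tilde\xi$ over $U_{r'-k}$. It shows that the integrals over $\Omega_{r'}$ and over $U_{r'-k}$ agree.
\end{proof}

\subsection{The spherical vector}

\begin{prop}\label{formula}
Let $\lambda\in X$, and let $Q=LN$ be a parabolic subgroup such that $\pair{\alpha,\lambda}\ge0$ for all roots $\alpha$ in $N$. Then $B(\varpi^\lambda\xi_0,\tilde\xi_0)=\sw_G^{-1}\,t^{d_{\Fg_0+S}(\lambda)}P_\lambda$, where
$$P_\lambda=\sum_{w\in W/W_L}w\Big[z^\lambda\prod_{\alpha\text{ in }N}c_\alpha\prod_{\alpha\in\Phi_L}(1-t^2z^{\alpha^\vee})\Big]\in\BZ[t^2][\Lambda].$$
\end{prop}

\begin{proof}
Put $a=\varpi^\lambda$. In this proof a prime denotes intersection with the parahoric subgroup $G_{1,0}$, whose pro-unipotent radical is $K_1$. Then $U_1=U_+'N_L'U_-'$, where $U_+=U\cap N$, $N_L=U\cap L$ and $U_-=U\cap\bar N$. Let $v,\tilde v$ be the spherical vectors of $\pi=\pi_z$ and $\tilde\pi$. Let $v_1,\tilde v_1$ be their projections to the $\psi_f$- and $\psi_f^{-1}$-eigenspaces of $U_1$. The spherical coefficient of $\omega$ at $a$ is $t^{d_S(\lambda)}$, so Proposition \ref{stable} gives
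\begin{equation}\label{level one}
B(a\xi_0,\tilde\xi_0)=\vol(U_1)\,t^{d_S(\lambda)-2d_\Fu(\lambda)}\pair{av_1,\tilde v_1}.
\end{equation}

\emph{Step 1: $\pair{av_1,\tilde v_1}=\pair{a\,jv_1,\bar\jmath\tilde v_1}$.} The group $J=K_1\bar N'$ is the pro-unipotent radical of a parahoric subgroup with reductive quotient $L(\BF_q)$. By the Iwasawa decomposition and (C), both $\pi^J$ and $\pi_N^{J\cap L}$ have dimension $|W/W_L|$ times the number of Borel subgroups of $L(\BF_q)$. So $j$ is bijective on $\pi^J$, and the operators $e_Jb$ are invertible there. Writing a vector of $\pi^J$ as $e_Jb$ of another, with $b$ very contracting, we see that the identity in (C) holds on $\pi^J\times\tilde\pi^J$ for all weakly contracting elements, in particular for $a$.

Since $\bar P'\subset K$, the vector $e_{U_-'}e_{K_1}v$ is fixed by $J$. So is its projection $v_2$ to the $\psi_f$-eigenspace of $N_L'$, and $v_1=e_{U_+'}v_2$. Now $aU_+'a^{-1}$ and $K_1$ fix $\tilde v_1$, while $\bar N'$ fixes $av_2$. Therefore
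$$\pair{av_1,\tilde v_1}=\pair{av_2,\tilde v_1}=\pair{av_2,e_J\tilde v_1}=\pair{a\,jv_1,\bar\jmath\tilde v_1}.$$

\emph{Step 2: the vector $jv_1$.} Let $J_L=(K_1\cap L)N_L'$, the pro-unipotent radical of an Iwahori subgroup of $L(F)$, and let $e$ be the projection to its $\psi_f$-eigenspace. Then $jv_1=jv_2$ is the average of $e\,j(uv)$ over $u\in U_-'$. Write $u\in NJ_L\varpi^\mu K$, and suppose $e\,j(uv)\neq0$.

First, $\mu$ is $L$-dominant. Otherwise $x_\alpha(\varpi^{-1}\CO)$ would fix $\varpi^\mu v$ for a simple root $\alpha$ of $L$. Next, over $F(\sqrt\varpi)$ the element $\varpi^{\gamma/2}$ conjugates $u$ and $J_L$ into the group of integral points. So the last assertion of (M) gives $\|\gamma/2+\mu\|\le\|\gamma/2\|$. Since $(\gamma,\mu)\ge0$, we get $\mu=0$, and so $u\in\bar N\cap NN_LK=\bar N(\CO)$.

Thus $jv_1=\vol(U_-')^{-1}e\,jv$. The same argument applies to $\bar\jmath\tilde v_1$, with $U_+'$ in place of $U_-'$. Together with Step 1 this gives
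\begin{equation}\label{levi}
\vol(U_1)\pair{av_1,\tilde v_1}=\int_{N_L'}\pair{na\,jv,\bar\jmath\tilde v}\psi_f(n)^{-1}dn .
\end{equation}

\emph{Step 3: the integral on $L$.} Comparing (M) for $G$ and for $L$, we have
$$\pair{l\,jv,\bar\jmath\tilde v}=\delta_Q^{1/2}(l)\,\frac{\sw_L}{\sw_G}\sum_{w\in W/W_L}w\Big[\phi^L_z(l)\prod_{\alpha\text{ in }N}c_\alpha\Big],\qquad l\in L(F).$$
Here $\delta_Q^{1/2}(a)=t^{d_\Fg(\lambda)}$ and $d_\Fg-2d_\Fu=d_{\Fg_0}$. By \eqref{level one} and \eqref{levi}, it remains to show that
$$A(z):=\int_{N_L'}\phi_z^L(n)\psi_f(n)^{-1}dn=\sw_L^{-1}\prod_{\alpha\in\Phi_L}(1-t^2z^{\alpha^\vee}).$$
This is \cite[Proposition 2.14]{LM}, and it has a short direct proof. By (M), $A$ is a $W_L$-invariant Laurent polynomial supported in the convex hull of $W_L\gamma$. That hull is the Newton polytope of the product. If $z^{\alpha^\vee}=q$ for a simple root $\alpha$, then $\phi_z^L$ is a coefficient of a representation induced from a character of a parabolic subgroup larger than the Borel. Such a representation has no Whittaker functional, so $A(z)=0$ by Proposition \ref{stable} for $L$. Hence $A$ is a constant multiple of the product. Its integral against the Plancherel measure is $\vol N_L(\CO)=1$, which gives the constant.
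\end{proof}

The volume of $H(\CO)\varpi^\lambda H(\CO)$ is $t^{-2d_\Fh(\lambda)}\sw_H/\sw_{H^\lambda}$. So the Cartan decomposition gives
\begin{equation}\label{series}
\CJ:=\sw_G\,I(z)=\sum_{\lambda\in X^+}\frac{\sw_H}{\sw_{H^\lambda}}\,t^{d(\lambda)}P_\lambda .
\end{equation}
For unitary $z$ the $P_\lambda$ grow polynomially in $\lambda$, by Weyl's character formula. Thus Property \ref{property}(2) gives absolute convergence. Summing geometric series over cones shows that $\CJ$ is a rational function of $(t,z)$ that does not depend on $F$. To identify it we may assume from now on that $F=\BQ_p$ with $p$ large.

\section{Poles and zeros}\label{sec poles}

We study $I(z)$ along a divisor $D=\{z^\mu=c\}$, where $\mu\in\Lambda$ is primitive and $c$ is an algebraic number with $|c|>1$. A point $z\in D$ is \emph{general} if $z^\lambda$ is transcendental for all $\lambda\notin\BZ\mu$. Such points are dense in $D$. A \emph{$q$-character} is a character with values in $q^\BQ$.

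\subsection{Distinction and the moment map}
The group $HU$ acts on $S$ by affine symplectic maps, through the Jacobi group $\Sp(S)\ltimes\mathrm{Heis}(S)$. Let $\mm:S\to(\Fh+\Fu)^*$ be the equivariant moment map. It is quadratic on $\Fh$ and equals $-f$ on $\Fg_{\ge2}$. Choose $y_0\in\mathrm{Lie}(T_G)^*\subset\Fg^*$, rational over $F$, that kills exactly the cocharacters in $\BZ\mu$. Put
$$\CZ=\{(y,s)\in Gy_0\times S:\ y|_{\Fh+\Fu}+\mm(s)=0\}.$$
Let $R_0\subset HU$ be the connected stabilizer of a point $(y,s)\in\CZ$. Orbits in the zero fiber of a moment map are isotropic, so
\begin{equation}\label{isotropic}
2\dim HU-2\dim R_0\le\dim Gy_0+\dim S.
\end{equation}
A cocharacter of $R_0$ can be conjugated into $H$, and $\mm(s)$ vanishes on the stabilizer of $s$ in $\Fh$. Hence
\begin{equation}\label{kills}
y\text{ kills every cocharacter of }R_0.
\end{equation}

For $\nu\in X$ let $\Delta^\nu=(G^\nu,H^\nu,\rho_H^\nu,\iota)$. All our constructions apply to this quadruple.

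\begin{lem}\label{count}
Let $\nu\in X$ be primitive. If the variety $\CZ$ for $\Delta^\nu$ and $\mu=\nu$ is non-empty, then $d(\nu)=1$ and $\nu$ is a weight of $\hat\rho$.
\end{lem}

\begin{proof}
The element $y_0$ is regular for $G^\nu$. So $R_0$ is a torus, and $\dim R_0\le1$ by \eqref{kills}. Now \eqref{isotropic} reads $2\dim H^\nu-2\le|\Phi_{M^\nu}|+\dim S^\nu$. Subtracting this from the first equality in Property \ref{property}(1) gives $\kappa(\nu)\le1$. Apply Property \ref{property}(3).
\end{proof}

The next lemma holds for any quadruple.

\begin{lem}\label{orbit}
Let $P$ be a parabolic subgroup whose Levi factor is the centralizer of $y_0$. Let $\chi$ be an unramified character of $P(F)$ such that $\chi(\varpi^\lambda)$ is transcendental for $\lambda\notin\BZ\mu$. If $\Ind_P^G\chi\otimes\omega$ has a nonzero linear form transforming under $H(F)U(F)$ by a $q$-character, then $\CZ$ has a point in $G(F)y_0\times S(F)$.
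\end{lem}

\begin{proof}
Apply (BZ) to $P\backslash G$. After conjugating $(P,\chi,y_0)$, we get a nonzero form on $\omega$ that transforms under $R=(P\cap HU)^\circ$ by $\chi^{-1}$ times a $q$-character. It suffices to find $s\in S(F)$ with $\mm(s)=-y_0$ on $\Fr=\mathrm{Lie}(R)$. Indeed, there is then a form $y$ equal to $y_0$ on $\Fp$ and to $-\mm(s)$ on $\Fh+\Fu$, and every element of $y_0+\Fp^\perp$ is conjugate to $y_0$ under $P(F)$. We find $s$ by induction on $\dim S$, allowing any connected $R\subset P$ with a map to the Jacobi group.

Suppose the linear action of $R$ preserves an isotropic subspace $Y\ne0$. Restriction to $Y\subset\mathrm{Heis}(S)$ realizes $\omega$ as the compactly supported sections of a sheaf on $S/Y^\perp$, whose stalks are Weil representations for $Y^\perp/Y$, twisted by $q$-characters. By (BZ) and induction, there are a coset $x\in S/Y^\perp$ and a point $s\in x$ with $\mm(s)=-y_0$ on the stabilizer $\Fr_x$. Adding $s'\in Y$ to $s$ changes $\mm(s)$ by $\pm\pair{\,\cdot\,s,s'}$. These are all the linear forms on $\Fr/\Fr_x$, so we can achieve equality on $\Fr$.

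Suppose there is no such $Y$; we call this the \emph{terminal case}. The unipotent radical $R_u$ and the split central torus of $R/R_u$ then act trivially on the vector space $S$. The image of $R_u$ in $\mathrm{Heis}(S)$ fixes our linear form, so it meets the center trivially. Its projection to $S$ is thus a stable isotropic subspace, and so the image is trivial. The reductive group $R/R_u$ has a fixed point $s\in S(F)$, and $\mm(s)=0$ on $\Fr$. Its split central torus acts on $\omega$ by a $q$-character, so $\chi$ takes algebraic values there and $y_0$ kills this torus. The torus has the same image as $R$ in $P/[P,P]$. Hence $y_0=0$ on $\Fr$.
\end{proof}

\subsection{The poles}
Realize the $\pi_z$ on a fixed space of functions on $K$, and allow vectors to be Laurent polynomials in $z$. By a \emph{cone} in a lattice we mean a set $C=\lambda_0+\BN\lambda_1+\dots+\BN\lambda_k$, where $\lambda_1,\dots,\lambda_k$ are part of a basis. By subdivision, the indicator function of the lattice points of a rational polyhedron is an integer combination of indicator functions of cones.

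\begin{lem}\label{cones}
For all $\xi,\tilde\xi$, the function $\Psi(\lambda)=1_{X^+}(\lambda)\vol(H(\CO)\varpi^\lambda H(\CO))B(\varpi^\lambda\xi,\tilde\xi)$ is a finite sum of terms
$$b(z)\,1_C(\lambda)\,t^{d(\lambda)}z^{w\lambda}.$$
Here $w\in W$, the function $d$ is linear on the cone $C$, and the denominator of the rational function $b$ is a product of factors $1-z^{\lambda'}$ with $\lambda'\neq0$.
\end{lem}

\begin{proof}
Averaging over $U_r$ does not change $\Psi$. By Proposition \ref{stable} it is therefore enough to treat coefficients of $\omega$ and of $\pi_z$. In the Schr\"odinger model, a coefficient of $\omega$ is $t^{d_S(\lambda)}$ times a combination of indicator functions of polyhedra.

For $\pi_z$, let $J$ be a principal congruence subgroup fixing the vectors. The operators $A_\lambda=t^{-d_\Fg(\lambda)}e_J\varpi^\lambda e_J$ on $\pi_z^J$ have Laurent polynomial entries, and they are multiplicative on each closed Weyl chamber. By (C), for generic $z$ each $A_\lambda$ is the direct sum of a nilpotent operator and a diagonalizable one with eigenvalues $z^{w\lambda}$. Also by (C), a joint nonzero eigenvalue of several $A_\lambda$ in one chamber comes from a single $w$. Decompose the chamber into cones and insert the spectral projections for their generators.
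\end{proof}

It follows that $\CI_z(\xi,\tilde\xi)=\int_{H(F)}B(h\xi,\tilde\xi)\,dh$ converges for generic unitary $z$ and is rational in $z$. Wherever it is regular, it is an $H(F)U(F)$-invariant form in $\xi$.

\begin{prop}\label{poles}
The function $\CI_z(\xi,\tilde\xi)$ has at most a simple pole along $D$. It has no pole there unless $tc=1$ and $\mu$ is a weight of $\hat\rho$.
\end{prop}

\begin{proof}
We may assume that $\xi,\tilde\xi$ are fixed by $H(\CO)$ and have level $r$. Then $\CI_z=\sum_\lambda\Psi(\lambda)$. The sum of one term of Lemma \ref{cones} has denominator $\prod_{i\geq1}(1-t^{d(\lambda_i)}z^{w\lambda_i})$. A factor vanishes on $D$ only if $w\lambda_i=\mu$ and $t^{d(\lambda_i)}c=1$. This happens for at most one $i$, so the pole is at most simple. We compute the residue, with respect to $1-z^\mu/c$, at a general point $z\in D$.

\emph{Step 1: the residue as a sum.} For a primitive $\nu\in X$, the value $\Psi(\lambda+n\nu)$ is a combination of exponentials in $n$ for large $n$. Let $\Psi_\nu(\lambda)$ be its constant term. A term of Lemma \ref{cones} contributes to $\Psi_\nu$ only if
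$$\nu\in\textstyle\sum_{i\geq1}\BN\lambda_i,\qquad w\nu=\mu,\qquad t^{d(\nu)}c=1,$$
and the contribution is the same exponential on $C+\BZ\nu$. So $\Psi_\nu$ is a combination of characters restricted to cones in $X/\BZ\nu$, and these characters are transcendental at every nonzero point.

Let $\sum^*\Psi_\nu$ be its sum by the formula for geometric series. This is well defined, being the value at $x=1$ of the rational function represented by $\sum\Psi_\nu(\lambda)x^\lambda$. If $\nu$ is one of the $\lambda_i$, the term contributes exactly its residue. Otherwise $C+\BZ\nu$ is invariant under translation by some $\lambda_i\notin\BZ\nu$, and the term contributes $0$. The residue of $\CI_z$ is therefore $\sum_\nu\sum^*\Psi_\nu$. Suppose that $\sum^*\Psi_\nu\ne0$ for some $\nu$, necessarily in $X^+$.

\emph{Step 2: the sum as a period of $\Delta^\nu$.} By (C), the coefficients of $\pi_z$ at $\varpi^{\lambda+n\nu}$ for large $n$ are coefficients of its Jacquet module for $G^\nu$. Realize $\omega$ as Schwartz functions on the positive weight space of $\nu$ in $S$, with values in the Weil representation $\omega^\nu$ of $S^\nu$. Its coefficients then become those of $\omega^\nu$, times a $q$-character: one vector is evaluated at $0$ and the other is integrated. These maps preserve level $r$ and invariance under $H^\nu(\CO)$. The volume factors for $\Delta$ and $\Delta^\nu$ at $\lambda+n\nu$ differ by a constant and a $q$-character of $H^\nu(F)$.

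Apply Proposition \ref{stable} to both quadruples. It shows that $\sum^*\Psi_\nu$ is the integral
\begin{equation}\label{reg}
\int^*_{H^\nu(F)/\nu(F^\times)}\eta(h)B^\nu(h\xi',\tilde\xi')\,dh,
\end{equation}
defined by the Cartan decomposition and $\sum^*$. Here $B^\nu$ is the form $B$ for $\Delta^\nu$, $\eta$ is a $q$-character, and $\xi'\in\pi'\otimes\omega^\nu$. The representation $\pi'$ is one eigenspace of $\varpi^\nu$ in the Jacquet module. Up to a $q$-character, it is the principal series of $G^\nu$ with parameter $\lambda\mapsto z^{w\lambda}$, where $w\nu=\mu$.

\emph{Step 3: invariance.} By Lemma \ref{cones} for $\Delta^\nu$, the integral \eqref{reg} is defined for every $\xi'$. Let $\Phi(h)$ be its integrand. Let $\|\cdot\|$ be the maximum norm on $H^\nu/\nu(\GL_1)$ given by a faithful self-dual representation over $\CO$. For fixed $g$ consider
$$\int\Phi(h)\,\|h\|^{-s}\|hg\|^{-s'}dh,\qquad \mathrm{Re}(s+s')\gg0 .$$
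For $h=k\varpi^\lambda k'$, the logarithm of each norm is a maximum of finitely many affine functions of $\lambda$, and only finitely many such maxima occur as $k,k'$ vary. So the integral is a finite sum of geometric series. Their ratios at $s=s'=0$ are transcendental, so the continuation is regular there. Restricting to $s'=0$ and to $s=0$ gives $\int^*\Phi(h)\,dh=\int^*\Phi(hg^{-1})\,dh$.

Thus \eqref{reg} is a nonzero form on $\pi'\otimes\omega^\nu$ transforming under $H^\nu U^\nu$ by a $q$-character. By Lemmas \ref{orbit} and \ref{count}, $d(\nu)=1$ and $\nu$ is a weight of $\hat\rho$. Since $w\nu=\mu$ and $t^{d(\nu)}c=1$, the proposition follows.
\end{proof}

\subsection{The zeros}

\begin{prop}\label{zeros}
Let $D$ be a component of $\{t^2z^{\alpha^\vee}=1\}$, with $\alpha\in\Phi_G$. Then $I$ vanishes on $D$, unless $\Delta$ is of orthogonal type, $\alpha$ is a short root of $\SO_{2m+1}$, and $D=\{tz^{\alpha^\vee/2}=1\}$.
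\end{prop}

\begin{proof}
Assume that $D$ is not the exception. By Proposition \ref{poles} and Property \ref{property}(4), $\CI_z$ is regular at general points $z\in D$. Suppose that $I(z)\ne0$ at such a point. By $W$-invariance we may take $\alpha$ simple. Let $P$ be the corresponding parabolic subgroup of semisimple rank one. The spherical vector of $\pi_z$ lies in the subrepresentation $\Ind_P^G\chi$, where $\chi(\varpi^\lambda)=t^{\pair{\alpha,\lambda}}z^\lambda$. So Lemma \ref{orbit} gives a point of $\CZ$. Now $\dim Gy_0=|\Phi_G|-2$, while $2\dim HU=|\Phi_G|+\dim S$ by Property \ref{property}(1). By \eqref{isotropic}, every point of $\CZ$ has a stabilizer of positive dimension.

By (GG), $\CZ$ is the product of $U$ and an affine $H$-variety. Over $\bar F$, a point in a closed orbit of the latter has a reductive stabilizer. So some point $(y,s)\in\CZ$ is fixed by a primitive $\nu\in X$. By \eqref{kills}, $\nu$ is conjugate to $\pm\mu$, and $(y,s)$ lies in a variety $\CZ$ for $\Delta^\nu$ as in Lemma \ref{count}. Hence $\mu$ is a weight of $\hat\rho$. This contradicts Property \ref{property}(4) unless $\Delta$ is of orthogonal type and $D=\{tz^{\alpha^\vee/2}=-1\}$.

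In that case the derived group of the Levi factor of $P$ is $\PGL_2\subset\SO_{2m+1}$, and $\chi$ takes the value $-1$ on its split maximal tori. Take the rational point $(y,s)$ constructed in Lemma \ref{orbit}, and view $s$ as a map $V'\to V$. The moment equation for $\Sp(V')$ says that $s^*s$ is a nonzero multiple of the component of $y$ in $\mathfrak{sp}(V')$, which is invertible and diagonalizable over $F$. So $s(V')$ is a split subspace of codimension two, and $s(V')^\perp$ is a hyperbolic plane. By \eqref{kills}, $R_0$ lies in $\SO_{2m+1}$. Since $U$ acts freely on $\CZ$, the projection to $H'$ embeds $R_0$ in $\SO(s(V')^\perp)$. Thus $R_0$ is a split torus of dimension one.

By construction $R_0$ lies in the group $R$ of the terminal case of Lemma \ref{orbit}. Since $y_0$ kills $\Fr$, the group $R/R_u$ is $\GL_1$ or $\PGL_2$. Every nonzero symplectic representation of either group has a nonzero isotropic subrepresentation. So the terminal symplectic space is zero, and $\chi$ is a $q$-character on $R_0(F)$. This is a contradiction, because $\chi$ takes the value $-1$ there.
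\end{proof}

\section{Proof of the main theorem}\label{sec degree}

We now treat $t$ as a variable over the field $\BC(z)$. Choose positive roots for which $L$ is standard. Let $\ell(\lambda)$ be the number of positive roots of $H$ that are negative on $\lambda$. The sum of $t^{2\ell}$ over the orbit $W_H\lambda$ is $\sw_H/\sw_{H^\lambda}$, and $P_\lambda$ is constant on this orbit by Proposition \ref{formula}. So \eqref{series} becomes
\begin{equation}\label{unfolded}
\CJ=\sum_{w\in W/W_L}w\Big[\prod_{\alpha\in\Phi_L}(1-t^2z^{\alpha^\vee})\sum_{\lambda\in X}a(t,\lambda)z^\lambda\Big],\qquad
a(t,\lambda)=t^{d(\lambda)+2\ell(\lambda)}\!\!\prod_{\alpha\in\Phi_G^+\smallsetminus\Phi_L}\!\!c_{\pm\alpha},
\end{equation}
where the sign is $+$ exactly when $\pair{\alpha,\lambda}\ge0$. Divide $X_\BR$ into relatively open unimodular cones with vertex $0$ on which $d$ is linear and all roots have constant sign. The sum of $t^{d(\lambda)}z^\lambda$ over one of them is
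\begin{equation}\label{open cone}
\prod_i\frac{t^{d(\lambda_i)}z^{\lambda_i}}{1-t^{d(\lambda_i)}z^{\lambda_i}}.
\end{equation}

\begin{lem}\label{roots of unity}
The function $\CJ/((1-t^2)^{\rk H}\sw_H)$ is regular at every $t\in\BC$.
\end{lem}

\begin{proof}
By \eqref{open cone}, $\CJ$ is regular there. The two factors of the denominator are coprime, and we treat them in turn.

Let $\epsilon=\pm1$. The function $a(t,\lambda)$ is a product of factors, each of which depends on $\lambda$ through one linear form and is a character of $X$ at $t=\epsilon$. So a derivative $\partial_t^ka(\epsilon,\lambda)$ with $k<\rk H$ is a sum of terms, each a character times a function of fewer than $\rk H$ linear forms. Each term is an eigenfunction of a nonzero translation. Therefore some nonzero Laurent polynomial in $x$ annihilates the formal series $\sum_\lambda\partial_t^ka(\epsilon,\lambda)x^\lambda$ for all $k<\rk H$. On the other hand, multiplying $\sum_\lambda a(t,\lambda)x^\lambda$ by the factors $1-t^{d(\lambda_i)}x^{\lambda_i}$ gives a Laurent polynomial in $x$. Its derivatives of order $<\rk H$ at $t=\epsilon$ are annihilated too, so they vanish. Putting $x=z$ shows that $\CJ$ vanishes to order $\rk H$ at $t=\epsilon$.

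Next we show that $\sw_{H^\lambda}$ divides $P_\lambda$. In the notation of \eqref{level one}, $P_\lambda/\sw_G$ is a power of $t$ times $\pair{\varpi^\lambda v_1,\tilde v_1}$. View $v\in\pi_z$ as a function on $G(F)$. This coefficient is the integral over $k\in K$ of the average of $\psi_f(uu')^{-1}v(ku\varpi^\lambda u')$ over $u,u'\in U_1$. The average has coefficients in $\overline\BZ[1/p]$, and as a function of $k$ it is right invariant under $H^\lambda(\CO)$. So the integral is divisible by $|H^\lambda(\BF_p)|/|G(\BF_p)|$. In other words, $(1-t^2)^{\rk G-\rk H}P_\lambda/\sw_{H^\lambda}$ has coefficients in $\BZ[1/p]$ at $t^2=1/p$.

Up to a power of $p$, each coefficient is a quotient $g_1(p)/g_2(p)$ of fixed integer polynomials, where $g_2$ is the Poincar\'e polynomial of $W_{H^\lambda}$. This polynomial is monic with constant term $1$. So $g_1(p)/g_2(p)$ is an integer for all large $p$, and division with remainder gives $g_2\mid g_1$. Since $g_2(1)\neq0$, we conclude that $\sw_{H^\lambda}$ divides $P_\lambda$.

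Thus $\sw_H$ divides each term of \eqref{series}. On each cone these terms satisfy linear recurrences. So, after multiplication by factors $1-t^{d(\lambda_i)}z^{w\lambda_i}$, the sum over the cone is a finite $\BZ[t][\Lambda]$-combination of them. Hence $\CJ/\sw_H$ is regular at every $t\in\BC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider $Z\det(1-t\hat\rho(z))$. By \eqref{open cone} and Lemma \ref{roots of unity}, its poles in $t$ lie on divisors $t^kz^\lambda=1$ with $k>0$ and $\lambda\ne0$. Such a pole would persist at $t=p^{-1/2}$ for all large $p$, along a divisor $D$ as in Section \ref{sec poles}. But Propositions \ref{poles} and \ref{zeros} show that $Z$ has poles there only along $tz^\theta=1$, with $\theta$ a weight of $\hat\rho$. These poles are simple, except in the exceptional case of Proposition \ref{zeros}. In that case the order is at most two and $\theta$ has multiplicity two. Hence $Z\det(1-t\hat\rho(z))$ is a polynomial in $t$.

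The function \eqref{open cone} has degree $0$ in $t$, each $c_\alpha$ has degree $2$, and $2\ell(\lambda)\le|\Phi_H|$. So \eqref{unfolded} gives $\deg\CJ\le|\Phi_L|+|\Phi_G|+|\Phi_H|$. The denominator of $Z$ has degree $2\rk H+|\Phi_H|+2|\Phi_G|$. By Property \ref{property}(1),
$$\deg Z\le|\Phi_L|-|\Phi_G|-2\rk H=-\dim\hat\rho .$$
The polynomial is therefore constant. At $t=0$ only $\lambda=0$ contributes to \eqref{series}, and $P_0=1$ there by Weyl's denominator formula. Thus $Z=\det(1-t\hat\rho(z))^{-1}=L(1/2,\Pi,\hat\rho)$. This holds for generic unitary $z$, and by continuity for all unitary $z$.
\end{proof}

\section{Models in Tables 21--24}\label{sec models}

It remains to check Property \ref{property}. Call a nonzero $\lambda\in X_\BR$ \emph{minimal} if $\kappa(\lambda)\le1$. We find all minimal vectors, up to $W_H$ and positive scaling, as vectors $\theta$ with $d(\theta)=1$. Since $H$ acts faithfully on $\Fg\oplus S$, a vector lies in $X$ exactly when its weights on $\Fg\oplus S$ are integers. This is visible for each $\theta$ below. Then $\theta$ is primitive, because $d$ is integral on $X$.

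In every model the resulting orbits $W_H\theta$ give one extreme weight for each irreducible summand of $\hat\rho$. This also specifies what the names in the tables leave open, namely central twists, duals, triality and the order of isomorphic factors.

\subsection{The reductive case}
Table \ref{table red} lists the models. We write $[n]$ for the evident standard, spin or exterior power representation of dimension $n$, and juxtaposition for the tensor product. The group $H$ is given up to isogeny, after division by $Z_\Delta$; the embeddings are those of \cite{MWZ}. Property \ref{property}(1) is read off from each row. For example, for 21.4 it says $50+48=2\cdot49$ and $64=50+2\cdot7$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\resizebox{\textwidth}{!}{$
\begin{array}{|l|l|l|l|l|l|}
\hline
\text{No.}&G&H&\rho_H&\hat\rho&E\\ \hline
21.1&\SO_{2m+1}\times\SO_{2m}&\SO_{2m}&0&[2m][2m]&[2m]\\
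21.2&\SO_{2m+2}\times\SO_{2m+1}&\SO_{2m+1}&0&[2m+2][2m]&[2m+1]\\
21.5&\GL_n^2&\GL_n&T[n]&T[n][n]&T[n]\\
21.6&\GL_{n+1}\times\GL_n&\GL_n&0&T[n+1][n]&T[n]\\
21.7&\GSp_4\times\GL_2&\SL_2\times\GL_2&T[2]&T[4][2]&\sD(4)\\
22.1&\GSp_6\times\GSp_4&\Sp_4\times\SL_2&0&[8][4]&\sD(4)\\ \hline
21.3&\GSp_6\times\GSpin_7&\Sp_6\times\Spin_7&[6][8]&[8][6]&[7]+\sB(8,6)\\
21.4&\GSp_6\times\GSpin_9&\Sp_6\times\Spin_8&[6][8']&[8][8]&[8]+\sB(8',6)\\
21.8&\GSp_4\times\GL_3&\Sp_4\times\GL_3&T[4][3]&T[4][3]&[5]+\sA(4,3)\\
21.9&\GSp_4\times\GL_4&\Sp_4\times\GL_4&[4][6]+T[4]&T[4][4]&T[4]+\sB(6,4)\\
21.10&\GSp_4\times\GL_5&\Sp_4\times\GL_4&[4][6]&T[4][5]&T[4]+\sB(6,4)\\
21.11&\GSpin_7\times\GL_3&\SL_4\times\GL_3&T[4][3]&T[6][3]&[6]+\sA(4,3)\\
21.12&\SO_{2m+1}\times\Sp_{2m}&G&([2m+1]+1)[2m]&[2m]([2m+1]+1)&[2m+1]+\sB(2m+2,2m)\\
21.13&\SO_{2m+1}\times\Sp_{2m-2}&\SO_{2m}\times\Sp_{2m-2}&[2m][2m-2]&[2m]([2m-1]+1)&[2m]+\sB(2m,2m-2)\\
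21.14&\GL_4\times\GSO_4&\Sp_4\times\SO_4&[4][4]&[6]([2]+[2'])&[5]+\sB(4,4)\\
21.15&\GL_4\times\GL_2&\SL_2\times\GL_2&0&[6][2]+T[4]&[3]+\sA(2,2)\\
21.16&\GL_4\times\GSp_4&\GL_4\times\Sp_4&T[4][4]&[6][4]+T[4]&[5]+\sA(4,4)\\
21.17&\GSpin_7\times\GSpin_6&\SL_4\times\GL_4&T[4][4]&[6][6]+T[4]&[6]+\sA(4,4)\\
21.18&\GL_n^2&G&T[n][n]+T[n]&T[n][n]+T[n]&T[n]+\sA(n,n)\\
21.19&\GL_{n+1}\times\GL_n&\GL_n^2&T[n][n]&T[n+1][n]+T[n]&T[n]+\sA(n,n)\\
21.20,\,26&\GL_n\times\GL_{n-1}&G&T[n][n-1]+T[n]&T[n][n-1]+T[n]&T[n]+\sA(n,n-1)\\
21.21&\GL_{n+1}\times\GL_{n-1}&\GL_n\times\GL_{n-1}&T[n][n-1]&T[n+1][n-1]+T[n+1]&T[n]+\sA(n,n-1)\\
21.22&\GL_2^5&\SL_2^3&[2][2][2]&[2]_1([2]_2[2]_3+[2]_4[2]_5)&[3]_2+[3]_3+\sB(4,2)\\
21.23&\GL_2^4&\SL_2\times\GL_2\times\SL_2&[2][2][2]+T[2]_2&T[2]_1[2]_2+[2]_1[2]_3[2]_4&T[2]_2+[3]_3+\sB(4,2)\\
21.24&\GL_2^3&\GL_2\times\SL_2&T[2][2]&T[2]_1+[2][2][2]&[3]+\sA(2,2)\\
21.25&\GL_2^3&\SL_2\times\GL_2^2&[2][2][2]+T[2]_2+T[2]_3&T[2]_1[2]_2+T[2]_1[2]_3&T[2]_2+T[2]_3+\sB(4,2)\\
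22.2&\GSp_6\times\GSO_4&\Sp_4\times\SL_2\times\SO_4&[4][4]&[8]([2]+[2'])&\sD(4)+\sB(4,4)\\
22.6&\GL_{2n}&\GL_n^2&T[n]&T\wedge^2+T[2n]&T[n]+\sA(n,n)\\
22.7,\,8&\GL_{2n-1}&\GL_n\times\GL_{n-1}&T[n]&T\wedge^2+T[2n-1]&T[n]+\sA(n,n-1)\\
22.9&\GSpin_5\times\GL_1&\GL_2^2&T[2]_1+T[2]_2&T[4]+T[4]&\sD(4)+\sB(2,2)\\ \hline
22.3&\GSp_4\times\GSpin_8\times\GL_2&\Sp_4\times\Spin_8\times\SL_2&[4][8]+[8'][2]&[4][8']+[8][2]&\sD(8')+\sB(8,4)\\
22.4&\GL_6\times\GL_2&\SL_2\times\SL_4\times\GL_2&[2][6]&\wedge^3+T[6][2]&\sD(6)+\sA(4,2)\\
22.5&\GL_2\times\GL_4\times\GL_2&\SL_2\times\SL_4\times\GL_2&[2][6]+T[4][2]&T[2][4]+[6][2]&\sD(6)+\sA(4,2)\\ \hline
\end{array}$}
\medskip
\caption{The reductive models}\label{table red}
\end{table}

The last column gives $E=\Fg+\rho_H-2\Fh$, up to trivial summands, in terms of three blocks:
\begin{align*}
\sA(V,V')&=T(V\otimes V'^\vee)-\mathfrak{gl}(V)-\mathfrak{gl}(V'),\\
\sB(V,V')&=V\otimes V'-\mathfrak{so}(V)-\mathfrak{sp}(V'),\\
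\sD(Y)&=Y\otimes[2]-\mathfrak{sl}_2 .
\end{align*}
In 21.7 and 22.9 we regard $T[2]$ as a representation of $\SO_2\times\SL_2$. There $Y$ is the sum of the standard representations of this $\SO_2$ and of the other $\SL_2$.

Given $\lambda$, let $\delta(x)$ be the multiplicity of the weight $x$ in $V$ minus its multiplicity in $V'$. Put $\sigma(x)=\sum_{x'>x}\delta(x')$ and $k=\dim V-\dim V'$. Since $\sA=-(V-V')\otimes(V-V')^\vee$ and $\sB=-\wedge^2(V-V')$, we have
\begin{align*}
\kappa_\sA&=\tfrac12\Big(\sum_x\delta(x)^2-k^2\Big),& d_\sA&=\int_\BR\sigma(\sigma-k)\,dx,\\
\kappa_\sB&=\sum_{x>0}\binom{\delta(x)}2+\sigma(0)(\sigma(0)-k+1),& d_\sB&=\int_0^\infty\sigma(\sigma-k+1)\,dx.
\end{align*}
Let $Y$ have weights $\pm y_i$ with $y_1\ge\dots\ge y_e\ge0$, and let $[2]$ have weights $\pm b$ with $b\ge0$. Then
$$\kappa_\sD=\begin{cases}2e-1-\#\{i:y_i=b\}&b>0,\\ 2\,\#\{i:y_i\ne0\}&b=0,\end{cases}\qquad
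d_\sD=2\sum_i\max(y_i,b)-2b\ \ge\ 2\sum_{i<e}y_i .$$
We treat the three parts of the table in order.

\emph{First part.} If the nonzero weights of $E$ are $\pm x_1,\dots,\pm x_n$ for coordinates $x_i$ on $X_\BR$, then $d>0$ and the minimal vectors are the $\pm e_i$. If $E=\sD(4)$, then $d>0$ and the minimal vectors have $y_1=y_2=b=\frac12$. In both cases $\kappa\ge1$ away from $0$.

\emph{Second part.} Here $H$ is isogenous to $H_1\times H_2$, and $E=E_1+\sA$ with $k\in\{0,1\}$ or $E=E_1+\sB$ with $k\in\{0,2\}$. The term $E_1$ is a virtual representation of $H_1$ of one of the two kinds just treated. The group $H_2$ is $\GL(V')$ or $\Sp(V')$, except that it is $\SO(V)$ for $\sB$ with $k=0$. The other space of the block is a representation of $H_1$.

For these $k$ the formulas show that $\kappa$ and $d$ of the block are nonnegative. Moreover $\kappa$ of the block vanishes exactly when $\delta\ge0$, and then its $d$ vanishes too. Write $\lambda=(\lambda_1,\lambda_2)$.
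\begin{itemize}
\item If $\lambda_1\ne0$, then $d(\lambda)>0$. The vector $\lambda$ is minimal exactly when $\lambda_1$ is minimal for $E_1$ and the weights of $V'$ form a sub-multiset of those of $V$.
\item If $\lambda_1=0\ne\lambda_2$, then $\sigma$ leaves $[0,k]$ on an interval, and again $d(\lambda)>0$. For $\sB$ we get $\kappa\ge2$. For $\sA$ we get $\kappa\ge kj+j(j+1)/2$, where $j$ is the number of nonzero weights of $V'$. So $\lambda$ is minimal only for $\sA$ with $k=0$ and $\lambda_2=\pm e_1$.
\end{itemize}
These are the extreme weights in the column $\hat\rho$. For example, in 21.17 the vector $\lambda_1=e_1$ of $\SO_6$ has weights $(\frac12,\frac12,-\frac12,-\frac12)$ on $V$. So $\lambda_2$ has the same weights, which gives $[6][6]$. The vectors $(0,\pm e_1)$ give $T[4]$.

\emph{Third part.} If $y=0$, the formulas give $d>0$ and $\kappa\ge2$ for $\lambda\neq0$. So assume $y\ne0$.

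In 22.3 we have $\kappa_\sB\ge-2$. The largest weight of $V$ is at most $\frac12\sum y_i$, so $d_\sB\ge-\sum y_i$ and $d\ge y_1+y_2+y_3-y_4>0$. A minimal vector has $\kappa_\sD\le3$, which leaves two cases. We list one weight from each opposite pair.
\begin{itemize}
\item All $y_i=b=\frac12$. Then we need $\kappa_\sB=-2$, so $V$ has weights $(1,0,0,0)$ and $V'$ has $(0,0)$.
\item $y=(1,0,0,0)$ and $b=0$. Then $V$ has weights $(\frac12,\frac12,\frac12,\frac12)$, and $\kappa_\sB\le-1$ forces $(\frac12,\frac12)$ on $V'$.
\end{itemize}

In 22.4 and 22.5 we have $\kappa_\sA\ge-1$, with equality exactly when $\delta$ takes only the values $0$ and $1$. The weights of $V$ lie in an interval of length $y_1+y_2$, so $d_\sA\ge-(y_1+y_2)$ and $d\geq y_1+y_2>0$. A minimal vector has $\kappa_\sD=2$ and $\kappa_\sA=-1$. Up to a common shift and sign of the weights of $V$ and $V'$, there are two cases.
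\begin{itemize}
\item All $y_i=b=\frac12$, the space $V$ has weights $(1,0,0,0)$, and $V'$ has $(0,0)$.
\item $y=(1,0,0)$ and $b=0$, the space $V$ has weights $(1,1,0,0)$, and $V'$ has $(1,0)$.
\end{itemize}
In all four cases $d=1$, and we obtain the listed summands of $\hat\rho$. This proves (1)--(3) of Property \ref{property} for the reductive models.

\subsection{The non-reductive case}
The virtual representation $E$ depends only on $\Delta_{red}=(M,H,S,1)$. Up to central tori and isogeny, $\Delta_{red}$ is in Table \ref{table red}. So the first equality in (1), the positivity (2) and the vectors $\theta$ are already known. We only have to read $\theta$ as a weight of $\hat G$ and check $\dim\hat\rho$.

Eleven of the models arise in one way. In $\Delta_{red}$ the group $H$ maps to $\SO_k$ inside a factor of type $\SO_{k+1}$. This factor is replaced by $\SO_{k+1+2j}$, and $\iota$ is principal in $\SO_{2j+1}$.
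\begin{center}
\resizebox{\textwidth}{!}{$
\begin{array}{|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
\Delta&23.1&23.2&23.3&23.4&23.5&23.6&23.7&23.8&23.9&24.9&24.13\\ \hline
\Delta_{red}&21.1&21.2&21.4&21.13\ (m=1)&21.7&21.11&21.13&21.14&21.17&21.5\ (n=2)&22.9\\ \hline
k&2m&2m+1&8&2&4&6&2m&5&6&3&4\\ \hline
\end{array}$}
\end{center}
In each case every $\theta$ projects to $0$ or $\pm e_1$ in $\SO_k$. The part of $\hat\rho$ that involves this factor is $std\otimes\tau$ with $\dim\tau=2\lfloor k/2\rfloor$, and only $std$ changes with $j$. So (3) continues to hold, and both sides of the second equality in (1) increase by $4j\lfloor k/2\rfloor$.

The other eleven models are in Table \ref{table nonred}. In each of them $\theta$ has only the weights $0,\pm1$ on $\Fg$, and it is the minuscule weight of the indicated summand.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
$\begin{array}{|l|l|l|l|l|l|}\hline
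\text{No.}&G&L&\Delta_{red}&\hat\rho&|\Phi_G|-|\Phi_L|+2\rk H\\ \hline
24.1&\GSp_6\times\GL_2&A_2&21.2\ (m=1)&[8][2]&20-6+2\\
24.2&\GSp_8\times\GL_2&A_2&21.1\ (m=2)&[16][2]&34-6+4\\
24.3&\GSp_{10}&A_4&21.2\ (m=1)&[32]&50-20+2\\
24.4&\GSO_{12}&A_5&21.2\ (m=1)&[32]&60-30+2\\
24.5&\GL_6&A_2^2&21.2\ (m=1)&[20]&30-12+2\\
24.6&E_7&E_6&21.2\ (m=1)&[56]&126-72+2\\
24.7&\GL_{2n}&A_1^n&21.5&T\wedge^2&2n(2n-1)-2n+2n\\
24.8&\GL_{2n+1}&A_1^n&21.5&T\wedge^2&2n(2n+1)-2n+2n\\
24.10&\GSp_6&A_2&21.5\ (n=2)&T[8]&18-6+4\\
24.11&\GSp_8&A_2&21.7&T[16]&32-6+6\\
24.12&GE_6&D_4&21.5\ (n=3)&T[27]&72-24+6\\ \hline
\end{array}$
\medskip
\caption{The remaining non-reductive models}\label{table nonred}
\end{table}

Finally we check (4) for all models. The models 21.12, 21.13, 23.4 and 23.7 are of orthogonal type. In the others every summand of $\hat\rho$ is minuscule. A weight proportional to a coroot would then lie in a summand that involves only one simple factor and on which the connected center of $\hat G$ acts trivially. The only such summands are $\wedge^3$ in 22.4 and the representations in 24.3--24.6. Their weights are not proportional to roots of $\hat G$. This completes the proof of Property \ref{property}, and hence of Theorem \ref{main}.

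\end{document}
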